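\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\length}{length}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bir}{\dashrightarrow}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\title{On real polarisations and termination of log flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound lc thresholds, local volumes and Cartier indices on $\epsilon$-lc pairs which have a real polarisation of bounded volume with no subvariety of small degree. These pairs need not form a bounded family. We deduce a criterion for termination of log flips in every dimension.
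\end{abstract}

\section{Introduction}

All varieties are complex. The notation is explained in section 2.

In [B1], Birkar proved termination of klt $4$-fold flips in Kodaira dimension at least $2$, and suggested that this restriction could be removed if the log minimal models were finite up to isomorphism. Termination is now known for $4$-folds with rational boundary [O2], and in every dimension for klt pairs of general type or with big boundary [H], building on [HQZ]. The general case is open, and we do not settle it. We prove that an infinite sequence of log flips has to degenerate numerically, which is much more than saying that its models are not finite, or not bounded, up to isomorphism.

Fix $n,v\in\N$, a number $\epsilon>0$ and a finite set $\mathfrak R\subset[0,1]\cap\Q$. Let $\mathcal P=\mathcal P(n,v,\epsilon,\mathfrak R)$ be the class of projective $\epsilon$-lc pairs $(X,B)$ of dimension $n$, with coefficients in $\mathfrak R$, equipped with an ample $\R$-divisor $L$ such that
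\begin{enumerate}
\item $L^n\le v$,
\item $L^{\dim V}\cdot V\ge 1$ for every subvariety $V\subseteq X$,
\item $L-(K_X+B)$ is pseudo-effective.
\end{enumerate}
Since $L$ is not assumed to be integral, this is in general not a bounded family. For example, every K3 surface with Picard group $\mathbb Z H$, where $H$ is ample, satisfies these conditions with $v=1$ and $L=H/\sqrt{H^2}$. Our main result says that the singularities are nevertheless bounded.

\begin{thm}\label{t-main}
There is $t>0$, depending only on $n,v,\epsilon,\mathfrak R$, such that $(X,B+tD)$ is klt for every $(X,B)\in\mathcal P$ and every $\R$-Cartier divisor $0\le D\equiv L$.
\end{thm}

The closest result is Birkar's bound for lc thresholds when $L$ is very ample [B3]. See also [B4] for integral polarisations. There integrality supplies a bounded family, at least birationally, and no such family is available here.

\begin{cor}\label{c-index}
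There are $\delta>0$ and $I\in\N$, depending only on $n,v,\epsilon,\mathfrak R$, with the following property. Let $(X,B)\in\mathcal P$, and let $g\colon X'\to X$ be a projective birational morphism from a normal variety such that $K_{X'}+B'=g^*(K_X+B)$ with $B'\ge 0$. Then all the local volumes of $(X',B')$ are at least $\delta$, and $IM$ is Cartier for every $\Q$-Cartier Weil divisor $M$ on $X'$.
\end{cor}

\begin{proof}
We argue as in [BJ][HQZ]. We may assume that $L$ is a $\Q$-divisor, as in Step 1 of section 3. Let $E$ be a prime divisor over $X'$ whose centre is a closed point $x$. By Theorem \ref{t-main}, a non-zero section of $mg^*L$ has order at most $m\,a(E,X',B')/t$ along $E$. Comparing the number of sections with the colength of the valuation ideals of $E$ in $\cO_{X',x}$, we get
$$
a(E,X',B')^n\vol_{X'}(E)\ge t^nL^n\ge t^n .
$$
So the local volume at $x$ is at least $\delta=t^n$. By [XZ, Corollary 1.4], the Cartier index of $M$ at $x$ is at most $n^n/\delta$.
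\end{proof}

\begin{cor}\label{c-term}
Let $X_i\bir X_{i+1}$ be an infinite sequence of log flips starting with a projective klt pair $(X_1,B_1)$ where $B_1$ is a $\Q$-divisor. Then for each class $\mathcal P$, only finitely many $X_i$ have a birational morphism $X_i\to Y_i$ such that $(Y_i,\Delta_i)\in\mathcal P$ for some $\Delta_i$ and $a(E,Y_i,\Delta_i)\le1$ for all its exceptional divisors $E$. In particular, only finitely many $(X_i,B_i)$ belong to $\mathcal P$.
\end{cor}

\begin{proof}
Otherwise, by Corollary \ref{c-index}, a fixed multiple of $K_{X_i}+B_i$ is Cartier for infinitely many $i$. This contradicts Lemma \ref{l-sh}.
\end{proof}

For Calabi--Yau pairs condition (3) is empty, and the other two conditions can be measured by one number. For a projective variety $Y$ of dimension $n$, put
$$
\theta(Y)=\sup_L\ \inf_V\ \frac{(L^{\dim V}\cdot V)^{1/\dim V}}{(L^n)^{1/n}},
$$
where $L$ runs over the ample $\R$-divisors and $V$ over the subvarieties of positive dimension.

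\begin{cor}\label{c-flop}
Let $(X,B)$ be a projective klt pair with $K_X+B\sim_\Q0$, and let $D\ge0$ be a $\Q$-Cartier $\Q$-divisor. If $X_i\bir X_{i+1}$ is an infinite sequence of $D$-flops starting with $X$, then $\theta(Y_i)\to0$ for every choice of birational morphisms $X_i\to Y_i$ onto normal projective varieties.
\end{cor}

\begin{proof}
The flops are log flips for $(X,B+sD)$ where $s>0$ is a small rational number. Let $\Delta_i$ be the birational transform of $B$ on $Y_i$. Every $(Y_i,\Delta_i)$ is crepant to $(X,B)$. If $\theta(Y_i)$ is bounded away from zero along a subsequence, then after rescaling the polarisations, these $(Y_i,\Delta_i)$ belong to one class $\mathcal P$. This contradicts Corollary \ref{c-term}.
\end{proof}

The proof of Theorem \ref{t-main} compares two estimates for a divisor $E$ whose centre has codimension $c$, and along which a divisor equivalent to $L$ vanishes to a large order $T$. The first is an upper bound for $\vol_X(E)T^c$. It is an analogue of Demailly's self-intersection inequality [D], in which the cone theorem replaces positivity of the tangent bundle. The second is a lower bound for $\vol_X(E)T^{c-1}$. It comes from a Wronskian, as in Dyson's lemma (cf.\ [EV]), together with a theorem of Campana and P\u aun [CP]. The difference between the two exponents bounds $T$.

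\section{Preliminaries}

We use the standard notions of the minimal model program [KM]. For a prime divisor $E$ over $X$, the log discrepancy is denoted by $a(E,X,B)$.

\begin{defn}
Let $E$ be a prime divisor over a normal variety $X$. Let $z$ be the generic point of its centre, and let $c$ be the codimension of the centre. Put $\fa_s=\{g\in\cO_{X,z}\mid \ord_Eg\ge s\}$ and
$$
e(E)=\min\{\ord_Eg\mid g\in\fm_z\},\qquad
\vol_X(E)=\limsup_{s\to\infty}\frac{\length(\cO_{X,z}/\fa_s)}{s^c/c!}.
$$
The local volume of a klt pair $(X,B)$ of dimension $n$ at a closed point $x$ is the infimum of $a(E,X,B)^n\vol_X(E)$ over the divisors $E$ with centre $x$ [LX].

Assume that $X$ is projective and $L$ is an ample $\Q$-divisor. We put
$$
T(E)=\sup\{\ord_ED\mid 0\le D\sim_\Q L\}.
$$
If $\pi\colon Y\to X$ is a resolution on which $E$ is a divisor, then $T(E)$ is the largest number $s$ such that $\pi^*L-sE$ is pseudo-effective.
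\end{defn}

\begin{lem}\label{l-mu}
There is $\mu\ge1$, depending only on $n,\epsilon,\mathfrak R$, such that
$$
e(E)\le\mu\, a(E,X,B)
$$
for every $\epsilon$-lc pair $(X,B)$ of dimension $n$ with coefficients in $\mathfrak R$ and every prime divisor $E$ over $X$.
\end{lem}

\begin{proof}
We work near the generic point $z$ of the centre of $E$. Apply the theorem on monotone klt complements [O1] to the identity of $X$. It gives, near any closed point, a klt pair $(X,B')$ with $B'\ge B$ such that $p(K_X+B')$ is Cartier, where $p$ depends only on $n,\epsilon,\mathfrak R$. Passing to $B'$ does not increase log discrepancies, so we may assume that $p(K_X+B)$ is Cartier.

If $z$ has codimension one, then $e(E)=1\le p\,a(E,X,B)$. Otherwise, use general elements of $\fm_z$ to choose a $\Q$-Cartier divisor $H\ge0$ such that $(X,B+H)$ is lc near $z$ and has an lc place $S$ with centre $z$. By [BCHM] there is a $\Q$-factorial model $X'\to X$, of Fano type over $X$, whose only exceptional divisor is $S$. Run a $(-S)$-MMP over $X$. This does not contract $S$, and it is crepant for the pullback of $K_X+B+H$. So we may assume that $(X',B^\sim+S)$ is lc and that $-(K_{X'}+B^\sim+S)$ is nef over $X$, where $B^\sim$ is the birational transform of $B$.

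By [B2, Theorem 1.8], this pair has a monotone $q$-complement over $z$, where $q$ depends only on $n,p$. Its pushdown is a boundary $B^+\ge B$ such that $q(K_X+B^+)$ is Cartier and $(X,B^+)$ is lc but not klt at $z$. Thus $pq(B^+-B)$ is defined by some $f\in\fm_z$, and $\ord_Ef\le pq\,a(E,X,B)$.
\end{proof}

This is the only place where the preprint [O1] is used. It is not needed when the Cartier index of $K_X+B$ is fixed, as in Corollary \ref{c-flop}.

\begin{lem}\label{l-cp}
Let $Y$ be a smooth projective variety of dimension $n\ge2$, and let $\Delta$ be a $\Q$-boundary with simple normal crossing support such that $K_Y+\Delta$ is pseudo-effective. If there is a non-zero map $\cO_Y(A)\to\Omega_Y^{\otimes M}$, then $M(K_Y+\Delta)-A$ is pseudo-effective.
\end{lem}

\begin{proof}
We may assume that $M>0$. Let $g\colon Y'\to Y$ be a Kawamata cover adapted to $\Delta$, and let $\mathcal E$ be the orbifold cotangent bundle on $Y'$. It contains $g^*\Omega_Y$, and $c_1(\mathcal E)=g^*(K_Y+\Delta)$. By [CP, Theorem 1.3], every quotient of a tensor power of $\mathcal E$ has non-negative degree on $g^*\alpha$, for any movable curve class $\alpha$ on $Y$.

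Now $\mathcal E\simeq\wedge^{n-1}\mathcal E^\vee\otimes\det\mathcal E$ embeds in $(\mathcal E^\vee)^{\otimes(n-1)}\otimes\det\mathcal E$. So the given map induces a non-zero map
$$
\mathcal E^{\otimes(n-1)M}\to(\det\mathcal E)^{\otimes M}\otimes g^*\cO_Y(-A).
$$
Applying the theorem to its image gives $(M(K_Y+\Delta)-A)\cdot\alpha\ge0$ for all movable $\alpha$. We conclude by [BDPP].
\end{proof}

The next lemma is Shokurov's argument [Sh]. We include it because we need it for a subsequence. It uses the theorem of Landi that $\mld_x(X,B)$ is lower semicontinuous in the closed point $x$ and is at most $\dim X$ [La, Theorem 1.1, Corollary 1.4]. Among our results, only Corollaries \ref{c-term} and \ref{c-flop} depend on this preprint.

\begin{lem}\label{l-sh}
Let $X_i\bir X_{i+1}$ be an infinite sequence of log flips of projective klt pairs $(X_i,B_i)$, and let $I\in\N$. Then $I(K_{X_i}+B_i)$ is Cartier for only finitely many $i$.
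\end{lem}

\begin{proof}
Suppose not. Keep only the indices for which this divisor is Cartier, and renumber. Let $U_i\subset X_i$ be the open set which avoids all the flipping loci between $X_i$ and $X_{i+1}$, and let $U_i'\subset X_{i+1}$ be its isomorphic image. The centre of a divisor $E$ on $X_i$ lies in $X_i\setminus U_i$ if and only if its centre on $X_{i+1}$ lies in $X_{i+1}\setminus U_i'$. In that case its log discrepancy strictly increases [KM, Lemma 3.38].

Let $a_i$ be the least log discrepancy on $(X_i,B_i)$ of such a divisor. The $a_i$ take finitely many values. After truncating, we may assume that $a_i\ge a$ for all $i$, and that for some $d$ and infinitely many $i$ there is a $d$-dimensional subvariety $V\subseteq X_i\setminus U_i$ with $\mld_{\eta_V}=a$.

Let $\Sigma_i\subseteq X_i$ be the closure of the union of all the $d$-dimensional subvarieties $V$ with $\mld_{\eta_V}\le a$. Recall that $\mld_x=\mld_{\eta_V}+\dim V$ for a general point $x$ of any subvariety $V$ [A, Proposition 2.1]. By semicontinuity, $\mld_x\le a+d$ on $\Sigma_i$. Hence every $d$-dimensional subvariety $V\subseteq\Sigma_i$ has $\mld_{\eta_V}\le a$. In particular, $\dim(\Sigma_{i+1}\setminus U_i')<d$.

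Let $r(\,\cdot\,)$ be the rank of the group spanned by the algebraic cycles in Borel--Moore homology of degree $2d$. Then
$$
r(\Sigma_{i+1})=r(\Sigma_{i+1}\cap U_i')=r(\Sigma_i\cap U_i)\le r(\Sigma_i).
$$
Since $\Sigma_i$ is projective, the inequality is strict when $\Sigma_i\setminus U_i$ contains a $d$-dimensional subvariety. This happens infinitely often, a contradiction.
\end{proof}

\section{Proof of the theorem}

\begin{proof}
\emph{Step 1.}
Choose an ample $\Q$-divisor $L'$ such that $L'-L$ and $2L-L'$ are ample. Replacing $L$ with $L'$ and $v$ with $2^nv$, we may assume that $L$ is a $\Q$-divisor. It is enough to find $\tau$, depending only on $n,v$ and the number $\mu$ of Lemma \ref{l-mu}, such that $T(E)\le\tau\,a(E,X,B)$ for every prime divisor $E$ over $X$.

Each negative extremal ray of a projective lc pair of dimension $n$ is spanned by a curve on which the log canonical divisor has degree at least $-2n$ [F, Theorem 1.1]. By condition (2), $K_X+B+2nL$ is nef. Put $H=K_X+B+(2n+1)L$. Then $H-L$ is nef and $(2n+2)L-H$ is pseudo-effective. So
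\begin{equation}\label{e-H}
H^n\le(2n+2)^nv,\qquad H^{\dim V}\cdot V\ge1\ \text{ for every }V.
\end{equation}

By [EKL, Theorem 3.1], if $L^r\cdot V\ge(r\alpha)^r$ for all $r\ge 1$ and all $r$-dimensional subvarieties $V$, then the Seshadri constant of $L$ at a very general point $y$ is at least $\alpha$. This applies with $\alpha=1/n$. Intersecting with the $(n-1)$-st power of the resulting nef class on the blow up of $y$, we see that every $0\le D\sim_\Q L$ has multiplicity at most
$$
w:=n^{n-1}v
$$
at $y$.\\

\emph{Step 2.}
In Steps 2--4 we fix a prime divisor $E$ over $X$ whose centre $Z$ has dimension $d$ and codimension $c\ge2$. Write $a=a(E,X,B)$, $T=T(E)$ and $e=e(E)$, and assume that $T\ge\max\{a,1\}$. We will show that
\begin{equation}\label{e-lower}
L^n\le C\,w^n\,e\,\vol_X(E)\,T^{c-1},
\end{equation}
where $C$ depends only on $n$.

Let $\pi\colon Y\to X$ be a log resolution of $(X,B)$ on which $E$ is a divisor. For sufficiently divisible $m$, let $s_1,\dots,s_N$ be a basis of $H^0(X,mL)$ and put $k=mw$. Let $\mathcal J$ be the bundle of $k$-jets of $\cO_Y(m\pi^*L)$. By Step 1, the $k$-jets $j(s_i)$ are linearly independent at a very general point. So the Wronskian
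$$
W=j(s_1)\wedge\dots\wedge j(s_N)\in H^0(Y,\wedge^N\mathcal J)
$$
is not zero. Let $\nu$ be its order of vanishing along $E$.

The bundle $\mathcal J$ has a filtration with quotients $S^i\Omega_Y\otimes\cO_Y(m\pi^*L)$ for $0\le i\le k$. Therefore $\wedge^N\mathcal J$ has a filtration by subbundles, each of whose quotients is a direct summand of $\Omega_Y^{\otimes M}\otimes\cO_Y(mN\pi^*L)$ for some $M\le kN$. The leading term of $W$ with respect to this filtration gives a non-zero map
$$
\cO_Y(\nu E-mN\pi^*L)\to\Omega_Y^{\otimes M},\qquad M\le kN.
$$

Let $\Delta$ be the sum of the birational transform of $B$, the reduced exceptional divisor, and a general effective divisor with small coefficients which is $\Q$-linearly equivalent to $2n\pi^*L$. Then
$$
K_Y+\Delta\sim_\Q\pi^*(K_X+B+2nL)+F,
$$
where $F\ge0$ is exceptional and has coefficient $a$ along $E$. This divisor is pseudo-effective by Step 1. By Lemma \ref{l-cp} and condition (3), so is
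$$
\bigl(mN+(2n+1)M\bigr)\pi^*L+MF-\nu E .
$$
It becomes big after adding any positive multiple of $\pi^*L$. Moreover, an effective divisor $\Q$-linearly equivalent to $b\pi^*L+MF$ has the form $\pi^*D+MF$ with $0\le D\sim_\Q bL$. Therefore,
\begin{equation}\label{e-nu1}
\nu\le\bigl(mN+(2n+1)M\bigr)T+Ma\le(2n+3)\,kNT.
\end{equation}

\emph{Step 3.}
We now bound $\nu$ from below. Let $z$ be the generic point of $Z$, and choose $f\in\fm_z$ with $\ord_Ef=e$. For an integer $s>k$, put
$$
\ell(s)=\length\bigl(\cO_{X,z}/(\fa_s+(f))\bigr),\qquad
\rho=\ell(s)\binom{k+d+1}{d+1}.
$$
We claim that
\begin{equation}\label{e-nu2}
\nu\ge(s-k)(N-\rho).
\end{equation}

Let $R$ be the local ring of $Y$ at the generic point of $E$, with uniformiser $u$. Trivialise $mL$ at $z$, so that $s_i\in\cO_{X,z}\subseteq R$. The stalk of $\mathcal J$ is then $P=(R\otimes_\C R)/\mathcal I^{k+1}$, where $\mathcal I$ is the ideal of the diagonal. It is a free $R$-module through the first factor, and $j(g)=1\otimes g$. Since $j(u)-u\in\mathcal I$, we have $j(u^sR)\subseteq u^{s-k}P$. Thus both $g\mapsto g\otimes1$ and $j$ induce ring homomorphisms from $A:=\cO_{X,z}/\fa_s$ to $\overline P:=P/u^{s-k}P$.

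Choose a coefficient field $\C\subseteq K\subseteq A$, and let the polynomial ring $S=K[x]$ act on $A$ by $x\mapsto f$. As $f$ is nilpotent in $A$, the $S$-module $A$ is generated by $\ell(s)$ elements. The ring $S$ is a localisation of a smooth $\C$-algebra of dimension $d+1$. So its algebra of $k$-jets $(S\otimes_\C S)/\mathcal I_S^{k+1}$ is a free $S$-module of rank $\binom{k+d+1}{d+1}$. This algebra maps to $\overline P$, hence $j(S)$ lies in an $R$-submodule of $\overline P$ with that many generators. Since $j$ is a ring homomorphism, $j(A)$ lies in an $R$-submodule with $\rho$ generators.

Thus there is a submodule $Q\subseteq P$ with $\rho$ generators such that $j(s_i)\in Q+u^{s-k}P$ for every $i$. When we expand $W$, each term with more than $\rho$ factors from $Q$ vanishes. This proves \eqref{e-nu2}.\\

\emph{Step 4.}
Take $s=k+\lceil(4n+8)kT\rceil$. Then $s\le(4n+10)kT$, because $T\ge1$. If $\rho\le N/2$, then \eqref{e-nu2} gives $\nu\ge(2n+4)kNT$, which contradicts \eqref{e-nu1}. So $N<2\rho$.

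Put $h(s)=\length(\cO_{X,z}/\fa_s)$. Since $(\fa_s:f)=\fa_{s-e}$, we have $\ell(s)=h(s)-h(s-e)$. The function $\ell$ is non-decreasing by its definition, so
$$
\lfloor s/e\rfloor\,\ell(s)\le\sum_{i=1}^{\lfloor s/e\rfloor}\ell(s+ie)\le h(2s).
$$
As $m\to\infty$, it follows that
$$
\rho\le(1+o(1))\,\frac{2^c\,e\,\vol_X(E)\,s^{c-1}}{c!}\cdot\frac{k^{d+1}}{(d+1)!}+o(m^n).
$$
On the other hand $N=(1+o(1))L^nm^n/n!$. Since $k=mw$ and $c+d=n$, we obtain \eqref{e-lower}.\\

\emph{Step 5.}
Let $E,Z,c,d,a$ be as in Step 2, now with no condition on $T$. Let $0\le D\sim_\Q L$, and let $0<\lambda\le1$ be a rational number. Assume that $(X,B+\lambda D)$ is klt outside a closed subset of dimension at most $d$, and that $\lambda\ord_ED>a$. We claim that
\begin{equation}\label{e-upper}
\vol_X(E)\,(\lambda\ord_ED-a)^c\le H^n .
\end{equation}

Since $d\le n-2$, the divisor $B+\lambda D$ is a boundary. By [OX, Theorem 1.1], it has an lc modification $\phi\colon X'\to X$. That is, if $\Gamma$ is the sum of the birational transform of $B+\lambda D$ and the reduced exceptional divisor, then $(X',\Gamma)$ is lc and $K_{X'}+\Gamma$ is ample over $X$. Write
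$$
K_{X'}+\Gamma=\phi^*(K_X+B+\lambda D)-G.
$$
By the negativity lemma $G\ge0$, and $G=0$ over the lc locus of $(X,B+\lambda D)$. So $\dim\phi(\Supp G)\le d$. Moreover,
$$
\ord_EG=a(E,X',\Gamma)-a(E,X,B+\lambda D)\ge\lambda\ord_ED-a>0.
$$
Hence $Z$ is an irreducible component of $\phi(\Supp G)$.

A curve on which $K_{X'}+\Gamma$ is negative is not contracted by $\phi$, so it has degree at least $1$ with respect to $\phi^*L$. As in Step 1, $K_{X'}+\Gamma+2n\phi^*L$ is nef. Therefore $\phi^*H-G$ is nef. Since $(\phi^*H)^{d+1}\cdot G=0$, we get
$$
0\le(\phi^*H)^d\cdot(\phi^*H-G)^c=H^n+(\phi^*H)^d\cdot(-G)^c .
$$

For sufficiently divisible $q$, the ideal $\fb=\phi_*\cO_{X'}(-qG)$ satisfies $\fb\cO_{X'}=\cO_{X'}(-qG)$. The class $-\phi_*(-qG)^c$ is the $d$-dimensional part of the Segre class of $\fb$. It equals $\sum_Vm_V[V]$, where $V$ runs over the $d$-dimensional components of the zero locus of $\fb$, and $m_V$ is the Samuel multiplicity of $\fb$ along $V$ [Fu, \S4.2, \S4.3]. So $m_Z\,H^d\cdot Z\le q^cH^n$. Finally, $\fb^i\cO_{X,z}\subseteq\fa_{iq\ord_EG}$ for every $i$, which gives $m_Z\ge\vol_X(E)(q\ord_EG)^c$. Now \eqref{e-upper} follows from $H^d\cdot Z\ge1$.\\

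\emph{Step 6.}
By descending induction on $d$, we find natural numbers $\tau_d$, depending only on $n,v,\mu$, such that $T(E)\le\tau_d\,a(E,X,B)$ whenever the centre of $E$ has dimension at least $d$.

If $E$ is a divisor on $X$, then $T(E)\,L^{n-1}\cdot E\le L^n$ and $1=e(E)\le\mu\,a(E,X,B)$. So we can take $\tau_{n-1}=\lceil\mu v\rceil$.

Assume that $d\le n-2$ and that $\tau_{d+1}$ has been found. Put $\lambda=1/(2\tau_{d+1})$. For every $0\le D\sim_\Q L$, the pair $(X,B+\lambda D)$ is klt outside a closed subset of dimension at most $d$. Let $E$ have a centre of dimension $d$, and use the notation of Step 2. We may assume that
$$
T\ge\max\{\mu,4/\lambda\}\,a.
$$
In particular $T\ge a$, and $T\ge e\ge1$ by Lemma \ref{l-mu}. Choose $D$ with $\ord_ED\ge T/2$. Then $\lambda\ord_ED-a\ge\lambda T/4$. So \eqref{e-upper} and \eqref{e-H} give
$$
\vol_X(E)\,T^c\le(8\tau_{d+1})^n(2n+2)^nv.
$$
Combining this with \eqref{e-lower}, $L^n\ge1$ and $e\le\mu a$, we obtain
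$$
T\le C\,w^n\,\mu\,(8\tau_{d+1})^n(2n+2)^nv\cdot a .
$$
This provides $\tau_d$. The theorem holds with $t=1/(2\tau_0)$.
\end{proof}

\section{Some remarks}

The proof is effective once $\mu$ is known. For fixed $n$, it bounds $1/t$ by a polynomial in $v$ and $\mu$.

Condition (2) cannot be replaced by a lower bound on the volume. On the product of $\mathbb P^1$ and an elliptic curve, let $L$ have bidegree $(b,1/b)$. Then $L^2=2$ and $L-K_X$ is ample, while the lc threshold is at most $1/b$.

In Corollary \ref{c-flop} one can choose $Y_i$ so that every big $\R$-Cartier divisor on it is ample. Indeed, otherwise there is a nef and big divisor which is not ample. It is semi-ample by the base point free theorem, and its contraction lowers the Picard number. Thus an infinite sequence of $D$-flops produces subvarieties of arbitrarily small normalised degree on Calabi--Yau pairs which have no further projective birational contraction. We do not know how to exclude such subvarieties. For this reason our results on termination are criteria, and they do not prove the termination conjecture in any new dimension.

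\end{document}
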